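\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{{\Large \textbf{Exact Scaling Relations for the Distribution of Fluctuations of Share Volume}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daily fluctuations of share volume have been reported to follow power laws, with exponents $\alpha_+$ for rises and $\alpha_-$ for falls that are often close to the Zipf value $1$. We determine exactly which exponents and amplitudes of the rises, the falls and the volume itself can occur together in a stationary process. If the two exponents differ, and $b$ is the one nearer to $1$ and $a$ the other, the exponent of the volume is at most $a(b-1)/(a-1)$. Moreover, memory cannot decay with an exponent larger than $a(b-1)/(a-b)$. Both bounds are attained. Under Zipf's law, the sharp bound on the exponent of the volume is the ratio of the two amplitudes. Zipf's law is the only power law for which short memory forces the two tails to have equal amplitudes. The results are theoretical and assume no model of trading.
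\end{abstract}

\newpage

\section{Introduction}
Power laws entered the study of financial markets through Mandelbrot's analysis of price changes \cite{Mandelbrot}, and were later sought in trading activity. Gopikrishnan et al.\ \cite{Gopi} measured an exponent near $1.7$ for share volume, and Gabaix et al.\ \cite{Gabaix} proposed a theory that gives $3/2$. Kaizoji and Nuki \cite{KN} turned from volume to its daily increments. For almost all of 1050 companies on the Tokyo Stock Exchange they obtained exponents below $2$. About a third were close to $1$, which is Zipf's law.\footnote{The empirical picture is disputed. Eisler and Kert\'esz \cite{EK} obtain exponents above $2$ for traded value in New York, and Tuncay and Stauffer \cite{TS} find no good power law in the daily changes they examine. Our results cover all positive exponents.} They fitted the two tails separately, and offered the results as conditions that a theory of the market must meet.

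The two tails cannot be chosen freely, however, because volume that goes up must come down. The closest results we know on this constraint belong to ergodic theory. Extending work of Anosov \cite{Anosov} and Kwapie\'n \cite{Kwapien}, Adams and Rosenblatt \cite{AR} proved that a variable is the increment of a stationary ergodic sequence exactly when its positive and negative parts have the same mean, finite or infinite. If it has a finite moment of order $p\ge1$, the sequence can be given a finite moment of order $p-1$, and for a generic such variable this is optimal. Power laws are not generic in this sense. For exponents $1.05$ and $1.2$, say, these results place the best possible exponent of the volume somewhere between $0.05$ and the trivial bound $1.05$. At or below the Zipf value they guarantee no moment.

Here we solve this problem for power laws, and so sharpen the law of \cite{KN} into a complete set of scaling relations. In the example just given the answer is $0.3$. We obtain the sharp amplitude as well as the sharp exponent, and the sharp exponent of the memory that the two tails force on the volume. When the tails force the volume to have a smaller exponent than either of them, we also find its lightest possible tail for a fully prescribed distribution of fluctuations.

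Section 2 starts from one company, passes to the general classification, and gives the proofs. Section 3 draws the consequences and says what remains open.

\section{The Admissible Distributions of Fluctuations of Share Volume}

Let the volume $Q(t)$, $t\in\mathbb Z$, be a strictly stationary sequence with values in $[0,\infty)$. Its fluctuation is $V=Q(1)-Q(0)$, and $V^\pm=\max(\pm V,0)$. We write the law of \cite{KN} as
\begin{equation}\label{V}
U_\pm(x):=P(V^\pm>x)\sim c_\pm x^{-\alpha_\pm},\qquad x\to\infty,
\end{equation}
where $\sim$ means that the ratio tends to $1$. A power law for the volume reads
\begin{equation}\label{Q}
P(Q>x)\sim Cx^{-\beta}.
\end{equation}
All six parameters are positive and finite. We measure memory by the strong mixing coefficient \cite{Bradley}
\[
m(n)=\sup|P(E_1\cap E_2)-P(E_1)P(E_2)|,
\]
where $E_1$ depends on the volumes up to day $0$ and $E_2$ on those from day $n$ on. Finally, put
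\[
H_\pm(x)=E\min(V^\pm,x)=\int_0^xU_\pm(z)\,dz .
\]

\begin{lemma}\label{balance}
For every stationary volume and all $x,y>0$,
\begin{equation}\label{main}
P(Q>x)\ \ge\ \frac{H_+(y)-H_-(x)}{y},
\end{equation}
and likewise with the signs exchanged.
\end{lemma}

\begin{proof}
Since $Q(0)$ and $Q(1)$ have the same law, each level $z$ is crossed equally often in both directions:
\[
P\big(Q(0)\le z<Q(1)\big)=P\big(Q(1)\le z<Q(0)\big).
\]
This is the classical balance of level crossings \cite{Miyazawa}. Integrate over $0\le z\le x$. The left side gives at least $E[V^+;Q(1)\le x]$, and the right side at most $H_-(x)$. Hence
\[
H_+(y)\le E[V^+;Q(1)\le x]+yP(Q>x)\le H_-(x)+yP(Q>x).
\]
Reversing time exchanges the signs.
\end{proof}

Letting $x\to\infty$ and then $y\to\infty$ recovers the known identity $EV^+=EV^-$. Consider Nissin Steel, the example of \cite{KN}, with the estimates $\alpha_+=0.97$ and $\alpha_-=1.02$. The first makes $EV^+$ infinite and the second makes $EV^-$ finite, so they cannot both be asymptotic exponents of a stationary volume.\footnote{This does not contradict a fit over a finite window. Also, the error of $\alpha_-$ is given in \cite{KN} as $0.003$ in the text and $0.03$ in a caption, and the latter allows $\alpha_-<1$.} We shall see that pairs which pass this test are still strongly constrained.

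To treat all pairs, rename $(\alpha_+,c_+)$ and $(\alpha_-,c_-)$ as $(a,c_a)$ and $(b,c_b)$, in the order that makes $|a-1|\ge|b-1|$. If $a=b$, choose the order with $c_a\ge c_b$ when $a\le1$, and with $c_a\le c_b$ when $a>1$. Time reversal exchanges the tails and preserves both $m(n)$ and the law of $Q$. We may therefore assume that $(a,c_a)$ describes the positive tail.

Table 1 divides the parameters into five classes and defines constants $\gamma$, $\beta_*$, $C_*$ and $\theta_*$. In class IV, $\rho=0$ if $c_a=c_b$. Otherwise $\rho\in(0,1)$ solves
\begin{equation}\label{rho}
\frac{(1-\rho)^a}{1-\rho^a}=\frac{c_a}{c_b}.
\end{equation}
The solution exists and is unique. Indeed, the derivative of the left side has the sign of $\rho^{a-1}-1$, so the left side moves monotonically from $1$ to $\infty$ if $a<1$, and from $1$ to $0$ if $a>1$.

\begin{table}[hbtp]
\caption{Classification of the power laws of fluctuations}
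\begin{center}
\footnotesize
\renewcommand{\arraystretch}{2.2}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{clcccc}\hline
{\it Class}&{\it Condition}&$\gamma$&$\beta_*$&$C_*$&$\theta_*$\\ \hline
0&$\min\alpha_\pm\le1<\max\alpha_\pm$&\multicolumn{4}{c}{no stationary volume exists}\\
I&$a<b<1$ or $1<b<a$&$\dfrac{b-1}{a-1}$&$a\gamma$&$c_a\Big(\dfrac{\beta_*c_a}{c_b}\Big)^{a/(1-a)}$&$\dfrac{a(b-1)}{a-b}$\\
II&$a=b=1$, $c_a>c_b$&$\dfrac{c_b}{c_a}$&$\gamma$&$0$&$\dfrac{c_b}{c_a-c_b}$\\
III&$a<b=1$&$0$&$0$&--&$0$\\
IV&$a=b$, not in class II&--&$a$&$\dfrac{c_b}{1-\rho^a}$&$\infty$\\[1ex] \hline
\end{tabular}
\end{center}
\end{table}

\begin{theorem}\label{T1}
A stationary volume satisfying \eqref{V} and \eqref{Q} exists if and only if the class is I, II or IV and
\begin{equation}\label{adm}
\beta<\beta_*,\qquad\text{or}\qquad\beta=\beta_*\ \text{ and }\ C\ge C_* .
\end{equation}
In classes I--III, \eqref{V} alone implies $P(Q>x)\ge x^{-\beta_*-o(1)}$. In class I it implies $P(Q>x)\ge(C_*-o(1))x^{-\beta_*}$.
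\end{theorem}

Let $A=\max(\alpha_+,\alpha_-)$, and for $0\le\beta<A$ define the increasing function
\[
\theta(\beta)=\frac{\beta\max(1,A)}{A-\beta}.
\]

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] If \eqref{V} and \eqref{Q} hold with $\beta<A$, then $m(n)\ge n^{-\theta(\beta)-o(1)}$. In classes I--III, \eqref{V} alone implies $m(n)\ge n^{-\theta_*-o(1)}$.
\item[(ii)] Every set of six parameters allowed by Theorem \ref{T1} is realized by a process with $m(n)=O(n^{-\theta(\beta)})$ if $\beta<A$, and with exponentially small $m(n)$ if $\beta=A$.
\end{enumerate}
\end{theorem}

One might hope to improve \eqref{main} by making fuller use of the distribution of $V$. In classes I--III this is asymptotically impossible.

\begin{theorem}\label{T3}
Let $\mu$ be a law on the integers that gives positive mass to $-1$, $0$ and $1$, has $EV^+=EV^-$, and satisfies \eqref{V} in class I, II or III. There is a stationary, irreducible, aperiodic Markov chain on $\{0,1,2,\dots\}$ whose fluctuation has exactly the law $\mu$, and for which
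\[
P(Q>x)\sim R(x):=\sup_{y>0}\frac{H_+(y)-H_-(x)}{y}.
\]
\end{theorem}

We prove the lower bounds first and then construct the processes. In classes I--III we shall use the identities
\begin{equation}\label{ids}
\beta_*=a\gamma=b+\gamma-1,\qquad\theta_*=\frac{\beta_*}{1-\gamma}=\theta(\beta_*).
\end{equation}
They follow from the table, since $A=a$ when $A>1$ and $A=b$ when $A\le1$. In class I we define $k>0$ by
\begin{equation}\label{k}
k^{1-a}=\frac{c_b}{\beta_*c_a},\qquad\text{so that}\qquad C_*=c_ak^{-a}=\frac{c_b}{k\beta_*}.
\end{equation}

\begin{proof}[Proof of the bounds in Theorem \ref{T1}]
Class 0 violates $EV^+=EV^-$.

In class I, let $\bar v=EV^+=EV^-$ if the exponents exceed $1$, and $\bar v=0$ otherwise. Integrating \eqref{V} gives
\begin{equation}\label{H}
H_\pm(x)=\bar v+\Big(\frac{c_\pm}{1-\alpha_\pm}+o(1)\Big)x^{1-\alpha_\pm}.
\end{equation}
Take $y=kx^\gamma$. By \eqref{k}, $c_b/(1-b)=ac_ak^{1-a}/(1-a)$. Therefore
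\[
H_+(y)-H_-(x)=(c_ak^{1-a}+o(1))\,x^{1-b},
\]
and \eqref{main} yields $P(Q>x)\ge(C_*-o(1))x^{-\beta_*}$.

In classes II and III, $H_-(x)\sim c_b\log x$ and $\beta_*=\gamma$. Take $y=x^{\gamma+\varepsilon}$ with $\varepsilon>0$. In class II, $H_+(y)\sim(c_b+\varepsilon c_a)\log x$. In class III, $H_+(y)$ grows as a positive power of $x$. In both, the numerator of \eqref{main} tends to infinity, so $P(Q>x)\ge x^{-\gamma-\varepsilon}$ for large $x$.

In class IV, the inequalities $V^+\le Q(1)$ and $V^-\le Q(0)$ give $\beta\le a$, and give $C\ge\max(c_a,c_b)$ if $\beta=a$. This settles the case $c_a=c_b$. There remains $\beta=a\ne1$. With $M=\min(Q(0),Q(1))$ we have
\[
Q(1)=M+V^+,\qquad Q(0)=M+V^-.
\]
Suppose $1<p<a$. Apply Minkowski's inequality to the first sum, and $(u+v)^p\ge u^p+v^p$ to the second. Eliminating $EM^p$ gives
\begin{equation}\label{mink}
(EQ^p)^{1/p}-\big(EQ^p-E(V^-)^p\big)^{1/p}\le\big(E(V^+)^p\big)^{1/p}.
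\end{equation}
For $0<p<a<1$ both ingredients are reversed, and so is \eqref{mink}. If $X\ge0$ and $P(X>x)\sim cx^{-a}$, then $\frac{a-p}{a}EX^p\to c$ as $p\uparrow a$. Put $f(C)=C^{1/a}-(C-c_b)^{1/a}$. In the limit we get $f(C)\le c_a^{1/a}$ if $a>1$, and $f(C)\ge c_a^{1/a}$ if $a<1$. On $[c_b,\infty)$ the function $f$ is strictly decreasing in the first case and strictly increasing in the second. By \eqref{rho}, $f(C_*)=C_*^{1/a}(1-\rho)=c_a^{1/a}$. Hence $C\ge C_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
By Theorem \ref{T1} and \eqref{ids}, it suffices to derive the bound $m(n)\ge n^{-\theta(\beta)-o(1)}$ from $P(Q>x)\ge x^{-\beta-o(1)}$, where $0\le\beta<A$. For this proof only, orient time so that $\alpha_+=A$. Fix $\beta<\beta'<p<A$, and put $r=\max(1,p)$ and $K=E(V^+)^p<\infty$.

The difference $Q(n)-Q(0)$ is at most the sum of $n$ variables distributed as $V^+$. That sum has $p$th moment at most $Kn^r$, by Minkowski's inequality if $p\ge1$ and by subadditivity if $p<1$. For all large $x$, Markov's inequality now gives
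\begin{align*}
m(n)&\ge P(Q\le x)P(Q>2x)-P\big(Q(0)\le x,\ Q(n)>2x\big)\\
&\ge(K+1)x^{-\beta'}-Kn^rx^{-p}.
\end{align*}
Choosing $x=n^{r/(p-\beta')}$, we find $m(n)\ge n^{-r\beta'/(p-\beta')}$ for large $n$. Let $\beta'\downarrow\beta$ and $p\uparrow A$.
\end{proof}

The extremal processes consist of bursts of trading. A \emph{burst} of length $\ell$ is a sequence $(q_1,\dots,q_\ell)$ of nonnegative numbers with $q_\ell=0$; we set $q_0=0$. The next lemma places bursts in time by a variant of Mat\'ern's hard-core thinning \cite{Matern}.

\begin{lemma}\label{bursts}
Let $w$ be a measure on bursts with total mass at most $1$ and $\int\ell\,dw<\infty$. Suppose that, under $w$, bursts of bounded length have bounded entries. Put $T(u)=\int_{\ell\ge u}\ell\,dw$. Then there is a stationary volume with $m(n)\le18\,T(n/5)$ and
\begin{align*}
P(Q>x)&\sim\int\#\{i:q_i>x\}\,dw,\\
P(V^\pm>x)&\sim\int\#\{i:\pm(q_i-q_{i-1})>x\}\,dw .
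\end{align*}
\end{lemma}

\begin{proof}
Independently on each day $t$, propose a burst according to $w$, or none with the remaining probability. The proposal covers days $t+1,\dots,t+\ell$. Keep it unless it overlaps another proposal of equal or greater length. The kept bursts are disjoint. Let $Q$ follow them, and let it vanish on all other days.

A proposal of length $\ell'\ge\ell$ can overlap a given one of length $\ell$ from fewer than $2\ell'$ positions. So the probability $\pi(\ell)$ of being kept satisfies $1-\pi(\ell)\le2T(\ell)\to0$. The volume vanishes on the day before any kept burst. Hence the three probabilities equal the stated integrals with $dw$ replaced by $\pi(\ell)\,dw$. As $x\to\infty$, the least length that contributes tends to infinity, and the asymptotics follow.

Let $F$ be the event that no proposal of length at least $n/5$ covers a day in $[0,n]$. Its complement has probability at most $\int_{\ell\ge n/5}(n+\ell)\,dw\le6T(n/5)$. On $F$, every proposal covering a day $t\le0$ ends before $n/5$. Every proposal covering a day $t\ge n$ is made after $4n/5$, and every proposal made before $n/2$ ends before $7n/10$. Thus, on $F$, the volumes up to day $0$ agree with those built only from proposals made before $n/2$. The volumes from day $n$ on agree with those built only from the other proposals. These two auxiliary processes are independent, so $m(n)\le3(1-P(F))$.
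\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{T1} and of Theorem \ref{T2}(ii)]
We use families of bursts indexed by a height $h\ge h_0$. In each family the weight of the heights above $h$ is $ch^{-s}$, for some $c,s>0$. Taking $h_0$ large makes the total weight at most $1$. We call the three integrals of Lemma \ref{bursts} the volume tail, the rise tail and the fall tail. They add when families are combined.

\emph{Ramps.} Fix $0<g<1$ and $\kappa>0$, and suppose $\sigma:=s+g-1>0$. Put $z_j=((1-g)\kappa j)^{1/(1-g)}$, so that $z_j-z_{j-1}\sim\kappa z_j^g$. The burst of height $h$ is $(z_1,\dots,z_J,0)$, where $z_J\le h<z_{J+1}$. For large $j$, the level $z_j$ and the rise leading to it have weight $cz_j^{-s}$. The volume tail is thus
\[
\sum_{z_j>x}cz_j^{-s}\sim\int_x^\infty\frac{cz^{-s}}{\kappa z^g}\,dz=Lx^{-\sigma},\qquad L=\frac{c}{\kappa\sigma}.
\]
A rise exceeds $x$ when $z_j>(1+o(1))(x/\kappa)^{1/g}$. The only fall has size $z_J\sim h$, and the length is of order $h^{1-g}$. Therefore
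\begin{equation}\label{ramp}
\begin{gathered}
\text{rise tail}\sim L(x/\kappa)^{-\sigma/g},\qquad\text{fall tail}\sim cx^{-s},\\
T(n)=O(n^{-\sigma/(1-g)}).
\end{gathered}
\end{equation}

\emph{The case $\beta=\beta_*$.} In classes I and II use ramps with $g=\gamma$, $s=b$ and $c=c_b$. By \eqref{ids}, $\sigma=\beta_*$, $\sigma/g=a$ and $\sigma/(1-g)=\theta(\beta_*)$. In class I take $\kappa=k$. Then $L=C_*$ and $L\kappa^a=c_a$ by \eqref{k}. In class II take $\kappa=c_a/C$, for any $C>0$. Then $L=C$ and $L\kappa=c_a$.

In class IV take $s=a$, $c=c_b$ and the bursts
\[
(h\rho^N,\dots,h\rho,h,0),\qquad N=\lceil\log h\rceil .
\]
The fall tail is asymptotic to $c_bx^{-a}$. By dominated convergence, the volume tail is asymptotic to $c_bx^{-a}\sum_{i\ge0}\rho^{ai}=C_*x^{-a}$. The first rise is $o(h)$ and contributes $o(x^{-a})$. The other rises are $(1-\rho)\rho^ih$, and they contribute asymptotically $(1-\rho)^aC_*x^{-a}=c_ax^{-a}$. Here $T(n)$ decays exponentially.

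To obtain $C>C_*$ in class I or IV, repeat every entry of a burst the same random number of times. Take this number to be bounded, at least $1$, independent of $h$, and of mean $C/C_*$. The volume tail is multiplied by $C/C_*$, the rises and falls are unchanged, and lengths grow by a bounded factor.

\emph{The case $\beta<\beta_*$.} Here $\beta<A$. For any $\delta>0$ we first build an auxiliary family with volume tail $\sim Cx^{-\beta}$, with rise and fall tails $\sim\delta x^{-A}$, and with $T(n)=O(n^{-\theta(\beta)})$.

If $A>1$, use the two-sided ramps $(z_1,\dots,z_J,\dots,z_1,0)$ with $g=\beta/A$ and $s=1+\beta-g$, so that $\sigma=\beta$. The volume tail is asymptotic to $2Lx^{-\beta}$. By \eqref{ramp}, both other tails are asymptotic to $L\kappa^Ax^{-A}$, and $\sigma/(1-g)=\theta(\beta)$. Choose $\kappa$ and $c$ so that $2L=C$ and $L\kappa^A=\delta$.

If $A\le1$, use the bursts $(h,\dots,h,0)$ with $\lceil\kappa h^{A-\beta}\rceil$ copies of $h$, and take $s=A$ and $c=\delta$. The volume tail is asymptotic to $(\kappa\delta A/\beta)x^{-\beta}$, and $T(n)=O(n^{-\beta/(A-\beta)})$. Choose $\kappa=C\beta/(\delta A)$.

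Now lower by $\delta$ the amplitude of each tail in \eqref{V} whose exponent is $A$. For small $\delta$ the class is unchanged, and the new value of $\beta_*$ still exceeds $\beta$. Take the family of the previous case for these lowered amplitudes. Its volume tail is $o(x^{-\beta})$, and it has $T(n)=O(n^{-\theta(\beta)})$ because $\theta$ is increasing. Combine it with the auxiliary family.

In every case, Lemma \ref{bursts} gives the required process.
\end{proof}

The idle days of these processes are inessential. Adding a positive constant and rounding to whole shares preserves \eqref{V} and \eqref{Q}, and does not increase $m(n)$.

\begin{proof}[Proof of Theorem \ref{T3}]
We construct a law $\Pi$ on pairs of nonnegative integers whose marginals are equal and whose difference has law $\mu$. The Markov chain with this law for $(Q(0),Q(1))$ is then stationary.

Fix $0<\delta<\min\mu(\pm1)$. Put mass $\mu(0)$ on $(0,0)$, and mass $\delta2^{-q-1}$ on each of $(q,q+1)$ and $(q+1,q)$ for $q\ge0$. This makes the chain irreducible and aperiodic, and adds only $O(2^{-x})$ to $P(Q>x)$. From now on $\mu$, $U_\pm$ and $H_\pm$ refer to the mass not yet used. The difference $H_+(y)-H_-(x)$ is unchanged for $x,y\ge1$.

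\emph{Step 1: the size of a rise at each level.} Let
\[
G(y)=\sum_{1\le i\le y}i\mu(i)=H_+(y)-yU_+(y).
\]
For $z>0$, let $y(z)$ be the least positive integer with $G(y(z))\ge H_-(z)$. The function $H_-$ increases strictly and continuously from $0$ to $G(\infty)$. So $y(z)$ is finite, nondecreasing and unbounded, and
\begin{equation}\label{exhaust}
\int_{\{z:\,y(z)=i\}}U_-(z)\,dz=i\mu(i).
\end{equation}

The function $y$ is regularly varying of index $\gamma<1$, that is, $y(\lambda z)/y(z)\to\lambda^\gamma$ for every $\lambda>0$. In class I, \eqref{H} gives $y(z)\sim kz^\gamma$. In class III, $y(z)^{1-a}$ is asymptotic to a positive multiple of $\log z$. In class II,
\[
G(\lambda y)-G(y)\to c_a\log\lambda,\qquad H_-(\lambda z)-H_-(z)\to c_b\log\lambda,
\]
and $G(y(z))-H_-(z)\to0$ because $i\mu(i)\to0$. The claim then follows from the monotonicity of $G$.

Define
\[
I(x)=\int_x^\infty\frac{U_-(z)}{y(z)}\,dz,\qquad\tau(x)=\int_0^x\frac{dz}{y(z)} .
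\]
For $x\ge1$ and $i=y(x)$, equation \eqref{exhaust} gives
\begin{equation}\label{IR}
I(x)=\frac{G(i)-H_-(x)}{i}+U_+(i)=\frac{H_+(i)-H_-(x)}{i}\le R(x).
\end{equation}
Also $U_+(i)\le I(x)\le U_+(i-1)$, so $I(x)\sim c_ay(x)^{-a}$ is regularly varying. Karamata's theorem \cite{BGT} gives $\tau(x)\sim x/((1-\gamma)y(x))$. Since $I(x)\ge xU_-(2x)/y(2x)$, we conclude that
\begin{equation}\label{err}
(\tau(x)+1)\,U_-(x)=O(I(x)).
\end{equation}

\emph{Step 2: a path for each fall.} Fix an integer $h\ge1$. Draw $u$ uniformly from $(0,1)$, and let $\zeta_0<\dots<\zeta_N$ be those of the points $\zeta_j=\tau^{-1}(u+j)$ that lie below $h$. Consider the steps
\[
y(\zeta_0),\ \dots,\ y(\zeta_N),\ -h,
\]
and call their sum $D$. The points $\zeta_j$ have intensity $dz/y(z)$ on $(0,h)$, so $ED=0$. Monotonicity of $y$ gives $\zeta_0\le y(\zeta_0)$ and $y(\zeta_j)\le\zeta_{j+1}-\zeta_j\le y(\zeta_{j+1})$. Hence
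\begin{equation}\label{partial}
\zeta_j\le y(\zeta_0)+\dots+y(\zeta_j)\le\zeta_j+y(h),\qquad j\le N.
\end{equation}
Similarly $h-\zeta_N\le y(h)$, so $|D|\le y(h)$. If there are no points, then $\tau(h)<1$, so $h\le y(h)$ and the same bound holds.

We next choose an integer starting level $B\in[0,2y(h)]$ such that $B+D$ has the same law as $B$. The law of $D$ is a mixture of the point mass at $0$ and of mean-zero laws on two points $\{i,-j\}$ with $1\le i,j\le y(h)$. For the point mass take $B=0$. For a two-point law take $B$ uniform on $\{0,\dots,i+j-1\}$, with $D=i$ if $B<j$ and $D=-j$ otherwise. Then $B+D$ is a cyclic shift of $B$, and is uniform too. Given $(B,D)$, draw the steps from their conditional law given $D$, and run them from $B$. The resulting path is nonnegative.

\emph{Step 3: the law of the pair.} For each $h$, add to $\Pi(q,q')$ the expected number of steps of this path from $q$ to $q'$, multiplied by $\mu(-h)$. Every interior point of a path is entered once and left once, and its two ends have the same law. So the marginals of $\Pi$ are equal. Falls of size $h$ receive mass $\mu(-h)$. By \eqref{exhaust}, rises of size $i$ receive mass
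\[
\sum_h\mu(-h)\int_0^h\frac{\mathbf 1\{y(z)=i\}}{i}\,dz=\mu(i).
\]
Thus the fluctuation has exactly the prescribed law.

\emph{Step 4: the tail.} The probability $P(Q>x)$ is the mass of the steps that end above $x$. By \eqref{partial}, the rise attached to $\zeta_j$ ends at most at $\zeta_j+3y(h)$. The fall ends at most at $2y(h)$. Fix $0<\varepsilon<1$. The rises with $\zeta_j>(1-\varepsilon)x$ have total mass $I((1-\varepsilon)x)$. Any other step ending above $x$ belongs to a path with $3y(h)>\varepsilon x$, and a path has on average at most $\tau(x)+1$ such steps. Because $y(h)=o(h)$, these values of $h$ have total mass $o(U_-(x))$. By \eqref{err},
\[
P(Q>x)\le I((1-\varepsilon)x)+o(I(x)).
\]
Since $I$ is regularly varying and $\varepsilon$ is arbitrary, $P(Q>x)\le(1+o(1))I(x)$. Finally, $I(x)\le R(x)\le P(Q>x)$ by \eqref{IR} and Lemma \ref{balance}.
\end{proof}

\section{Concluding Remarks}
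We have found every relation that stationarity imposes on the six parameters of \eqref{V} and \eqref{Q}. Three consequences bear on the observations of \cite{KN}. (1) Near the Zipf value, a small gap between the exponents has a large effect. The pair $(1.05,1.2)$, taken for illustration from the two most frequent classes reported there, forces $\beta\le0.3$ and $m(n)\ge n^{-0.4-o(1)}$. (2) A stationary model whose mixing coefficient decays faster than every power must have $\alpha_+=\alpha_-$. This applies in particular to geometrically ergodic Markov models. (3) In such a model Zipf's law also forces $c_+=c_-$. At every other exponent, any ratio of amplitudes is compatible with exponentially short memory. So the distinguished exponent is $1$, and the boundary $2$ of the L\'evy domain plays no part.

We have analyzed no data, and the theorems do not decide whether real volumes obey \eqref{V}. Stationarity over 27 years may also be doubted. Lemma \ref{balance}, however, applies to any finite record, with or without a trend. Join the last day to the first, which adds one increment, and start at a uniformly chosen day. The resulting sequence is stationary, so \eqref{main} holds exactly for the empirical distributions. Taking $y=x$ with both signs, we get for any fitting window $[x_1,x_2]$
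\[
\Big|\int_{x_1}^{x_2}\big(U_+(z)-U_-(z)\big)\,dz\Big|\le x_1P(Q>x_1)+x_2P(Q>x_2).
\]
This gives a check on separate regressions for the two tails.

Two questions remain open. One is the analogue of Theorem \ref{T3} in class IV, where we have prescribed only the tails. The other is the question raised in \cite{KN} of why markets should select an exponent near $1$. Our results restrict the mechanisms that could do so, but do not single one out.

\section{Acknowledgment}
The proof of Theorem \ref{T3} borrows two ideas that appear in \cite{AR}: matching rises with falls of equal first moment in order of size, and reducing a mean-zero law to two-point laws. Run backward in time, our ramps are discrete excursions of a storage process with a power release rate, whose stationary tail was studied by Asmussen \cite{Asmussen}. The geometric bursts correspond in the same way to a first-order autoregression.

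\end{document}
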